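\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mr}{\mathsf{r}}
\newcommand{\mc}{\mathsf{c}}

\title{On the Sharp Dimension-Free Concentration of\\ Heteroskedastic Wishart-type Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ have independent entries $Z_{ij}\sim N(0,\sigma_{ij}^2)$. We determine the order of $\E\|ZZ^\top-\E ZZ^\top\|$ for every variance profile:
\[
\E\|ZZ^\top-\E ZZ^\top\|\asymp \max_j\sum_i\sigma_{ij}^2+\max_i\Big(\sum_{j,k}\sigma_{ij}^2\sigma_{kj}^2\Big)^{1/2}+V+W .
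\]
Here $V=\max_i v_{(i)}\sqrt{\log(i+1)}$ and $W=\max_i w_{(i)}\log(i+1)$, where $v_{(i)}$ and $w_{(i)}$ are the decreasing rearrangements of $v_i=(\sum_j\sigma_{ij}^4)^{1/2}$ and $w_i=\max_j\sigma_{ij}^2$. This solves a problem posed by Cai, Han and Zhang. We also identify the leading constant. The expected norm is within $C(V+\sqrt{\Lambda W}+W)$ of the spectral edge $\Lambda$ of the associated free model, and none of the three error terms can be removed. The lower estimate holds with no logarithmic factor. We then give tail and moment bounds, treat sub-Gaussian entries, and apply the results to clustering with arbitrary noise variances.
\end{abstract}

\section{Introduction}\label{sec:intro}

The spectral norm of a Gaussian matrix with independent entries of unequal variances is well understood up to universal constants. Bandeira and van Handel \cite{BvH} bounded it by comparing its moments with those of a smaller homoskedastic matrix. Following \cite{vH}, Lata\l a, van Handel and Youssef \cite{LvHY} found a dimension-free expression that gives the correct order for every variance profile.

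In principal component analysis and clustering, the relevant object is instead the centered Gram matrix
\[
A=ZZ^\top-\E ZZ^\top ,
\]
where $Z$ is $p_1$-by-$p_2$ with independent entries $Z_{ij}\sim N(0,\sigma_{ij}^2)$. Centering can cancel almost all of $ZZ^\top$, so the order of $\|Z\|$ does not determine that of $\|A\|$. Write
\[
\sigma_C^2=\max_j\sum_i\sigma_{ij}^2,\qquad \sigma_R^2=\max_i\sum_j\sigma_{ij}^2,\qquad \sigma_*^2=\max_{i,j}\sigma_{ij}^2 .
\]
Cai, Han and Zhang \cite[Theorem 2.1]{CHZ} proved that
\begin{equation}\label{eq:CHZ}
\E\|A\|\le(1+\epsilon)(2\sigma_C\sigma_R+\sigma_C^2)+C_\epsilon\Big\{\sigma_R\sigma_*\sqrt{\log(p_1\wedge p_2)}+\sigma_*^2\log(p_1\wedge p_2)\Big\}.
\end{equation}
They showed that this has the best order among bounds in these three parameters, but that it is not tight for individual profiles. They left open the problem of finding an inequality that is tight for all $\{\sigma_{ij}^2\}$ \cite[Section 2.3]{CHZ}.

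Two lines of later work bear on this problem. Santos \cite{Santos} refined the moment method of \cite{CHZ}. He replaced $\sigma_C\sigma_R$ by a fourth-moment parameter, essentially
\begin{equation}\label{eq:a}
a=\max_i\Big(\sum_{j}\sum_{k}\sigma_{ij}^2\sigma_{kj}^2\Big)^{1/2}\le\sigma_C\sigma_R,
\end{equation}
for profiles that satisfy an additional inequality, and obtained a larger leading term for the others. The remainders still involve $\log(p_1\wedge p_2)$.

The intrinsic freeness theory of Bandeira, Boedihardjo and van Handel \cite{BBvH} compares $A$ with an operator from free probability. By a formula of Parmaks\i z and van Handel \cite{PvH}, which builds on Lehner \cite{Lehner}, the upper spectral edge of that operator is
\begin{equation}\label{eq:Lambda}
\Lambda=\inf_{x}\max_{i}\Big\{\frac1{x_i}+\sum_j\sigma_{ij}^2\frac{y_j(x)}{1-y_j(x)}\Big\},\qquad y_j(x)=\sum_k\sigma_{kj}^2x_k ,
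\end{equation}
where the infimum is over $x\in(0,\infty)^{p_1}$ with $\max_jy_j(x)<1$. The two-sided bounds of Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSvH} locate the whole spectrum of $A$ with an error of order
\begin{equation}\label{eq:BCSvH}
\sigma^{3/2}\sigma_*^{1/2}(\log d)^{3/4}+\sigma\sigma_*(\log d)^{3/2},\qquad \sigma=\sigma_C\vee\sigma_R,\quad d=p_1\vee p_2 .
\end{equation}
This theory also covers dependent entries, and its inequalities for general Gaussian matrices were recently sharpened in \cite{Fock}. The error \eqref{eq:BCSvH} can, however, be much larger than $\E\|A\|$. For the uncentered norm $\|Z\|$, Brailovskaya and van Handel \cite{BrvH} obtained optimal error terms around $\sigma_C+\sigma_R$, rather than around the free edge.

In this paper we obtain both the exact leading term and a dimension-free error. Define the row parameters
\[
v_i=\Big(\sum_j\sigma_{ij}^4\Big)^{1/2},\qquad w_i=\max_j\sigma_{ij}^2 .
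\]
Let $v_{(1)}\ge v_{(2)}\ge\cdots$ and $w_{(1)}\ge w_{(2)}\ge\cdots$ be their rearrangements, and put
\begin{equation}\label{eq:VW}
v_*=v_{(1)},\qquad V=\max_iv_{(i)}\sqrt{\log(i+1)},\qquad W=\max_iw_{(i)}\log(i+1).
\end{equation}
In Section \ref{sec:main} we prove, with no assumption on the profile, that
\begin{equation}\label{eq:intro}
\Lambda-10\sqrt{v_*^2+2\sigma_*^2\Lambda}\ \le\ \E\|A\|\ \le\ \Lambda+C\big(V+\sqrt{\Lambda W}+W\big)
\end{equation}
and that
\[
\E\|A\|\asymp\sigma_C^2+a+V+W .
\]
The last formula solves the problem of \cite{CHZ}. The errors in \eqref{eq:intro} are always at most of order $\sigma\sigma_*\sqrt{\log 2d}+\sigma_*^2\log 2d$, which improves on \eqref{eq:BCSvH}. Section \ref{sec:lower} shows that each error term is needed.

The proof has three parts. First, we compare the moments of $A$ with the free moments of the \emph{same} profile, instead of those of a homoskedastic matrix. Second, we add the rows one at a time. Eigenvalue interlacing then lets us use a different Laplace parameter for each row, which removes the dimension at no cost in the leading term. Third, for the lower bound, we construct a feasible point of \eqref{eq:Lambda} from the resolvent of $A$ just above its largest eigenvalue.

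Section \ref{sec:ext} treats non-Gaussian entries, tails and moments, and homoskedastic rows or columns. Section \ref{sec:app} gives an application to clustering. The remaining proofs are in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

We write $[n]=\{1,\dots,n\}$ and use $\|\cdot\|$ for the spectral and Euclidean norms. The letter $C$ denotes a universal constant, and $\lesssim$, $\gtrsim$, $\asymp$ hide only universal constants. The variables $g,g_i,g_{ij},g_{ij}'$ are independent standard Gaussians. We assume $\sigma_*>0$, and we take \eqref{eq:Lambda} as the definition of $\Lambda$; no free probability is used in the proofs. We abbreviate
\[
\nu=v_*^2+2\sigma_*^2\Lambda,\qquad \Gamma=V+\sqrt{\Lambda W}+W .
\]
Note that $\sigma_*^2\le v_*\lesssim V$ and $\sigma_*^2\lesssim W$, so $\sqrt\nu\lesssim\Gamma$.

\subsection{Concentration of the heteroskedastic Wishart matrix}

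\begin{theorem}[Sharp dimension-free concentration]\label{th:main}
Let $Z_{ij}\sim N(0,\sigma_{ij}^2)$ be independent, with arbitrary variances, and let $A=ZZ^\top-\E ZZ^\top$. Then
\begin{equation}\label{eq:main1}
\Lambda-10\sqrt\nu\le\E\|A\|\le\Lambda+C\Gamma
\end{equation}
and
\begin{equation}\label{eq:main2}
\E\|A\|\asymp\Lambda+V+W\asymp\sigma_C^2+a+V+W .
\end{equation}
\end{theorem}

In particular, $\E\|A\|=(1+o(1))\Lambda$ along any sequence of profiles with $V+W=o(\Lambda)$, and $\E\|A\|\asymp\Lambda$ if and only if $V+W\lesssim\Lambda$. If a dimensional factor is acceptable, all constants can be made explicit.

\begin{theorem}[Explicit constants]\label{th:explicit}
In the setting of Theorem \ref{th:main},
\begin{align}
\E\|A\|&\le\Lambda+2\sqrt{\nu\log(2p_1)}+2\sigma_*^2\log(2p_1)\label{eq:explicit}\\
&\le\Big(\sigma_C+\sigma_R+\sigma_*\sqrt{2\log(2p_1)}\Big)^2-\sigma_R^2 .\notag
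\end{align}
\end{theorem}

The size of $\Lambda$ is given by the following lemma.

\begin{lemma}\label{lm:size}
We have $\sigma_C^2\vee a\le\Lambda\le\sigma_C^2+2a\le\sigma_C^2+2\sigma_C\sigma_R$.
\end{lemma}

\begin{proof}
Let $c_j=\sum_k\sigma_{kj}^2$, so that $a^2=\max_i\sum_j\sigma_{ij}^2c_j$. The choice $x_i=1/(a+\sigma_C^2)$ gives $y_j/(1-y_j)\le c_j/a$, and hence $\Lambda\le\sigma_C^2+2a$. Conversely, suppose that a feasible $x$ has value $\lambda$ in \eqref{eq:Lambda}. Then $x_i\ge1/\lambda$ for all $i$, so $c_j/\lambda\le y_j<1$ and $\sum_j\sigma_{ij}^2c_j/\lambda\le\lambda$. Thus $\lambda\ge\sigma_C^2\vee a$.
\end{proof}

\begin{remark}[Comparison with \eqref{eq:CHZ}]\label{rm:compare}
Since $t\mapsto\log(1+t)/t$ decreases, for every $r>0$ we have
\begin{equation}\label{eq:Wr}
\sum_iw_i\le r\sigma_*^2\quad\Longrightarrow\quad W\le\sigma_*^2\max_i\Big(1\wedge\frac ri\Big)\log(i+1)\le\sigma_*^2\log(1+r).
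\end{equation}
This applies with $r=p_1$ and with $r=p_2\sigma_C^2/\sigma_*^2$. As $\log t\le\delta t+\log(1/\delta)$, we get
\[
W\le\delta\sigma_C^2+C_\delta\sigma_*^2\log(2(p_1\wedge p_2))\qquad\text{for every }\delta\in(0,1).
\]
Also $V^2\le\sigma_R^2W$, so $\Gamma\le2(\sigma_C+\sigma_R)\sqrt W+W$. Therefore \eqref{eq:main1} implies \eqref{eq:CHZ} for $p_1\wedge p_2\ge2$, up to the value of $C_\epsilon$.

The gain can be unbounded. If $Z$ is a $p$-by-$p$ diagonal matrix with $\sigma_{ii}^2=1/\log(i+1)$, then \eqref{eq:main2} gives $\E\|A\|\asymp1$. The bound \eqref{eq:CHZ} and the spectral norm bounds of \cite{Santos} are of order at least $\log p$.
\end{remark}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:explicit}}\label{sec:upper}

For $S\subseteq[p_1]$, let $A_S$ be the principal submatrix of $A$ indexed by $S$, and put $v_S=\max_{i\in S}v_i$ and $w_S=\max_{i\in S}w_i$. The trace of an empty matrix is zero. For $\emptyset\ne U\subseteq S$ and $q\ge0$, set
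\[
m_q(S,U)=\E\big[\tr A_S^q-\tr A_{S\setminus U}^q\big].
\]
Let $\cG$ be a bipartite multigraph whose two classes are called \emph{row} and \emph{column} vertices. Its weight is
\[
\omega_{S,U}(\cG)=\sum_\phi\ \prod_{\text{edges }(\alpha,\beta)}\sigma^2_{\phi(\alpha)\phi(\beta)} .
\]
The sum is over labelings $\phi$ of the row vertices by $S$ and of the column vertices by $[p_2]$ in which some row vertex has its label in $U$. Labels may repeat.

Let $\mathcal T_n$ be the set of rooted plane trees with $n$ edges in which every vertex of odd depth has a child. Vertices of even depth are row vertices, and the others are column vertices. Define
\[
\tau_n(S,U)=\sum_{T\in\mathcal T_n}\omega_{S,U}(T).
\]
In particular $m_0(S,U)=\tau_0(S,U)=|U|$.

\begin{lemma}[Tree comparison]\label{lm:compare}
All $m_q(S,U)$ are nonnegative. If $t\ge0$ and $2w_St<1$, then
\[
\sum_{q\ge0}m_q(S,U)\frac{t^q}{q!}\le\exp\Big(\frac{v_S^2t^2}{1-2w_St}\Big)\sum_{n\ge0}\frac{\tau_n(S,U)}{n!}\Big(\frac t{1-2w_St}\Big)^n .
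\]
\end{lemma}

\begin{remark}[Idea of Lemma \ref{lm:compare}]
Wick's formula writes $m_q$ as a sum of weights of graphs. We bound each graph by a tree inside it, in the spirit of \cite{BvH,CHZ}. As in Santos \cite{Santos}, a column vertex that would be a leaf of the tree is summed out along two of its edges, which gives a factor $v_S^2$. The new step is to keep the exact weight of the tree and to count the graphs that reduce to it. For this we work with pairings, as in \cite{BrvH}, and use the classical device of describing a map by a spanning tree and the positions of its other edges.
\end{remark}

\begin{lemma}[Tree sums]\label{lm:trees}
For all $n\ge0$ and $i\in S\subseteq[p_1]$,
\[
\tau_n(S,S)\le|S|\Lambda^n,\qquad \tau_n(S,\{i\})\le2\Lambda^n .
\]
\end{lemma}

Both lemmas are proved in Section \ref{sec:proof-upper}. We also need two consequences of interlacing.

\begin{lemma}[Deleting one row]\label{lm:interlace}
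Let $M$ be symmetric and let $M'$ be obtained by deleting one row and the corresponding column. Write $Df=\tr f(M)-\tr f(M')$.
\begin{enumerate}
\item[(i)] If $f$ is nonnegative and nondecreasing, then $Df\ge0$.
\item[(ii)] If $f(\xi)=\xi^n$, then $Df\le2\|M\|^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues interlace: $\lambda_1\ge\lambda_1'\ge\lambda_2\ge\dots\ge\lambda_{m-1}'\ge\lambda_m$. Hence
\[
Df=f(\lambda_m)+\sum_{k<m}\big(f(\lambda_k)-f(\lambda_k')\big),
\]
which gives (i). It also gives $Df\le f(\lambda_m)+\int_{\lambda_m}^{\lambda_1}(f')_+$. For $f(\xi)=\xi^n$ this is at most $\|M\|^n$ when $n$ is odd and at most $2\|M\|^n$ when $n$ is even.
\end{proof}

Suppose that $\nu'\ge v_S^2+2w_S\Lambda$, $w'\ge w_S$ and $0<t<1/(2w')$. We have
\[
\frac{t\Lambda+v_S^2t^2}{1-2w_St}=t\Lambda+\frac{(v_S^2+2w_S\Lambda)t^2}{1-2w_St}.
\]
So Lemmas \ref{lm:compare} and \ref{lm:trees}, after the odd moments are discarded, give
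\begin{align}
\E\tr\cosh(tA_S)&\le|S|\exp\Big(t\Lambda+\frac{\nu't^2}{1-2w't}\Big),\label{eq:mgf1}\\
\E\big[\tr\cosh(tA_S)-\tr\cosh(tA_{S\setminus\{i\}})\big]&\le2\exp\Big(t\Lambda+\frac{\nu't^2}{1-2w't}\Big).\label{eq:mgf2}
\end{align}
The finiteness in \eqref{eq:mgf1} justifies the termwise expansion in \eqref{eq:mgf2}. To choose $t$ we use the following identity, valid for $\nu',w',L>0$:
\begin{equation}\label{eq:opt}
\frac1t=2w'+\sqrt{\frac{\nu'}L}\quad\Longrightarrow\quad\frac Lt+\frac{\nu't}{1-2w't}=2\sqrt{\nu'L}+2w'L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
We have $e^{t\|A\|}\le2\tr\cosh(tA)$. Jensen's inequality and \eqref{eq:mgf1} give
\[
\E\|A\|\le\Lambda+\frac{\log(2p_1)}t+\frac{\nu t}{1-2\sigma_*^2t}.
\]
Now \eqref{eq:explicit} follows from \eqref{eq:opt}. For the second inequality, use Lemma \ref{lm:size} and $v_*\le\sigma_*\sigma_R$, which give $\nu\le2\sigma_*^2(\sigma_C+\sigma_R)^2$.
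\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Step 1: ordering the rows.} Permute the rows so that $\theta_i=(v_i^2/V^2)\vee(w_i/W)$ is nonincreasing. Each row $k\le i$ satisfies $v_k^2\ge\theta_iV^2$ or $w_k\ge\theta_iW$, and one of these alternatives holds for at least $i/2$ rows. By \eqref{eq:VW}, $\theta_i\le1/\ell_i$, where $\ell_i=\log(1+i/2)$. So the sets $S_i=\{i,\dots,p_1\}$ satisfy
\begin{equation}\label{eq:order}
v_{S_i}^2\le V^2/\ell_i,\qquad w_{S_i}\le W/\ell_i .
\end{equation}
Put $\bar\nu=V^2+2W\Lambda$. Then \eqref{eq:mgf2} holds for $S=S_i$ with
\[
\nu_i'=\nu\wedge(\bar\nu/\ell_i),\qquad w_i'=\sigma_*^2\wedge(W/\ell_i).
\]
Fix $s\ge0$, let $L_i=2\ell_i+s$, and define $t_i$ by \eqref{eq:opt} from $\nu_i',w_i',L_i$. Set
\[
z_s=\Lambda+2\sqrt{2\bar\nu}+4W+2\sqrt{\nu s}+2\sigma_*^2s .
\]
For every $i$ we then have
\begin{equation}\label{eq:choices}
z_s\ge\Lambda+2\sqrt{\nu_i'L_i}+2w_i'L_i,\qquad \frac1{t_i}\le\frac{2W+\sqrt{\bar\nu/2}}{\ell_i}\lesssim\Gamma .
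\end{equation}

\emph{Step 2: telescoping.} Let $h(\xi)=(\xi-z_s)_+$. Then
\[
(\|A\|-z_s)_+\le\sum_{\pm}\tr h(\pm A)=\sum_{i=1}^{p_1}\sum_\pm\big[\tr h(\pm A_{S_i})-\tr h(\pm A_{S_{i+1}})\big].
\]
For every $t>0$, the function $t^{-1}e^{t(\xi-z_s)}-h(\xi)$ is nonnegative and nondecreasing. We apply Lemma \ref{lm:interlace}(i) to the $i$th term with $t=t_i$, and obtain
\[
(\|A\|-z_s)_+\le\sum_{i=1}^{p_1}\frac2{t_i}e^{-t_iz_s}\big[\tr\cosh(t_iA_{S_i})-\tr\cosh(t_iA_{S_{i+1}})\big].
\]
By \eqref{eq:mgf2}, \eqref{eq:opt} and \eqref{eq:choices}, the $i$th term has expectation at most $4e^{-L_i}/t_i$. Therefore
\begin{equation}\label{eq:excess}
\E(\|A\|-z_s)_+\lesssim\Gamma e^{-s}\sum_{i\ge1}(1+i/2)^{-2}\lesssim\Gamma e^{-s}.
\end{equation}
Taking $s=0$ proves the upper bound in \eqref{eq:main1}.

\emph{Step 3: conclusion.} Let $\mu=\E\lambda_{\max}(A)\le\E\|A\|$. Theorem \ref{th:lower} below states that $\Lambda\le\mu+10(v_*^2+2\sigma_*^2\mu)^{1/2}$. If $\mu\le\Lambda$, this gives $\mu\ge\Lambda-10\sqrt\nu$, and otherwise that inequality is trivial. This proves \eqref{eq:main1}.

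Lemma \ref{lm:diag} below gives $V+W\lesssim\E\|A\|$. In particular $v_*+\sigma_*^2\lesssim\E\|A\|$, so Theorem \ref{th:lower} also gives $\Lambda\lesssim\E\|A\|$. Since $\Gamma\lesssim\Lambda+V+W$, we obtain \eqref{eq:main2} from \eqref{eq:main1} and Lemma \ref{lm:size}.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

The next two results hold for each individual profile. They are proved in Section \ref{sec:proof-lower}.

\begin{theorem}[Lower bound by the free edge]\label{th:lower}
Let $\mu=\E\lambda_{\max}(A)$. Then $\mu\ge0$ and
\[
\Lambda\le\mu+10\sqrt{v_*^2+2\sigma_*^2\mu}.
\]
\end{theorem}

\begin{lemma}[The diagonal]\label{lm:diag}
We have $\E\max_i|A_{ii}|\gtrsim V+W$. Moreover, $(\E|A_{ii}|^q)^{1/q}\gtrsim v_i\sqrt q+w_iq$ for every $i$ and every $q\ge1$.
\end{lemma}

\begin{remark}[Optimality of the error terms]
Let $Z$ be block diagonal, with $m$ blocks of size $k\times n$ whose entries are standard Gaussian. The problem \eqref{eq:Lambda} is convex and symmetric, so a constant vector $x$ is optimal and $\Lambda=k+2\sqrt{kn}$. Also $v_*=\sqrt n$, $V=\sqrt{n\log(km+1)}$ and $W=\log(km+1)$.
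\begin{enumerate}
\item[(i)] Let $k=1$ and $n\to\infty$, with $m$ fixed. Then
\[
\E\|A\|/\sqrt n\to\sqrt2\,\E\max_{i\le m}|g_i|,\qquad \Lambda/\sqrt n\to2,\qquad \nu/n\to1,
\]
and $\sqrt{\Lambda W}+W=o(\sqrt n)$. For $m=1$ the first limit is $2/\sqrt\pi<2$, so $v_*$ is needed in the lower bound of \eqref{eq:main1}. For large $m$ it is $(2+o(1))\sqrt{\log m}$, so $V$ is needed in the upper bound.
\item[(ii)] Let $k=n=1$ and $m\to\infty$. Then $\Lambda=3$ and $\E\|A\|\sim2\log m$, so $W$ is needed.
\item[(iii)] Let $n=1$ and $k\to\infty$. Each block of $A$ has norm distributed as $(\chi_k^2-1)\vee1$. For $m=1$ we have $\Lambda-\E\|A\|\ge2\sqrt k-1$, so $\sigma_*\sqrt\Lambda$ is needed in the lower bound. For $m=k$ we have $\E\|A\|-\Lambda\asymp\sqrt{k\log k}$, while $V+W\asymp\log k$. So $\sqrt{\Lambda W}$ is needed in the upper bound.
\end{enumerate}
Examples (i) and (ii) also show that neither coefficient $2$ in \eqref{eq:explicit} can be lowered. These are worst-case statements about the errors. We do not claim that $\E\|A\|-\Lambda$ has order $\Gamma$ for every profile.
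\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Non-Gaussian random matrices}

In this subsection $Z_{ij}=\sigma_{ij}\xi_{ij}$, where the $\xi_{ij}$ are independent and centered. All parameters are computed from $(\sigma_{ij})$ as before.

\begin{corollary}[Sub-Gaussian entries]\label{cr:subg}
Let $A=ZZ^\top-\E ZZ^\top$.
\begin{enumerate}
\item[(i)] If the $\xi_{ij}$ are symmetric and $\E\xi_{ij}^{2k}\le\E g^{2k}$ for all $k$, then $\E\|A\|\le\Lambda+C\Gamma$.
\item[(ii)] If $\|\xi_{ij}\|_{\psi_2}\le\kappa$ for all $i,j$, then $\E\|A\|\lesssim\kappa^2(\sigma_C^2+a+V+W)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $O$ be the off-diagonal part of $A$. Expand $\E[\tr O_S^q-\tr O_{S\setminus U}^q]$ as in \eqref{eq:expand} below. Only terms with $i_k\ne i_{k+1}$ for all $k$ occur, and each lies between zero and its Gaussian counterpart. The other terms of the Gaussian expansion are nonnegative by \eqref{eq:wick}. So this expectation lies in $[0,m_q(S,U)]$. Thus \eqref{eq:mgf1} and \eqref{eq:mgf2} hold for $O$, and Steps 1 and 2 in the proof of Theorem \ref{th:main} give $\E\|O\|\le\Lambda+C\Gamma$.

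For the diagonal, Bernstein's inequality \cite[Section 2.8]{Ver} gives
\[
\bbP\big(|A_{ii}|>C(v_i\sqrt L+w_iL)\big)\le2e^{-L}.
\]
Order the rows as in \eqref{eq:order} and take $L=(2+s)\ell_i$. A union bound shows that $\max_i|A_{ii}|\le C(2+s)(V+W)$ outside an event of probability at most $4(2/3)^s$. Hence $\E\max_i|A_{ii}|\lesssim V+W$.

(ii) We symmetrize as in \cite{CHZ}. Let $Z'$ be an independent copy of $Z$, and put $\tilde Z=Z-Z'$. Then $A=\E[\tilde Z\tilde Z^\top-\E\tilde Z\tilde Z^\top\mid Z]$. The variables $(\xi_{ij}-\xi_{ij}')/(C\kappa)$ satisfy the hypothesis of (i), so Jensen's inequality and Lemma \ref{lm:size} finish the proof.
\end{proof}

Part (i) covers random signs. For general sub-Gaussian entries we obtain only the upper bound (ii), which loses a constant factor in the leading term.

\subsection{Moments and tail bounds}

We return to Gaussian entries.

\begin{theorem}[Tails and moments]\label{th:tail}
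For all $s\ge0$ and $q\ge1$,
\[
\bbP\big(\|A\|\ge\Lambda+C\Gamma+2\sqrt{\nu s}+2\sigma_*^2s\big)\le e^{-s},
\]
\[
(\E\|A\|^q)^{1/q}\asymp\sigma_C^2+a+V+W+v_*\sqrt q+\sigma_*^2q .
\]
\end{theorem}

\begin{proof}
The tail bound follows from \eqref{eq:excess} and Markov's inequality. Integrating it and using $\sigma_*\sqrt{\Lambda q}\le\Lambda+\sigma_*^2q$ gives the upper bound on the moments. The lower bound follows from \eqref{eq:main2} and Lemma \ref{lm:diag}.
\end{proof}

\subsection{Homoskedastic rows or columns}

The order of $\E\|A\|$ in these two cases was found by separate arguments in \cite{CHZ}. The first case is the classical sample covariance model, for which see also \cite{KL,Han,BCSvH}. Theorem \ref{th:main} covers both cases and gives the leading constant.

\begin{corollary}\label{cr:homo}
Suppose that $\sigma_{ij}$ depends only on $i$ or only on $j$, and let $r=\sigma_C^2/\sigma_*^2$. Then $\E\|A\|\asymp\sigma_C^2+a$ and
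\[
1-\frac C{\sqrt r}\le\frac{\E\|A\|}\Lambda\le1+C\sqrt{\frac{\log(1+r)}r}.
\]
\end{corollary}

\begin{proof}
In both cases $\sum_iw_i=r\sigma_*^2$ and $v_i^2=(a^2/\sigma_C^2)w_i$. Let $\delta=\log(1+r)/r\le1$. By \eqref{eq:Wr}, $W\le\delta\sigma_C^2$ and $V^2\le\delta a^2$. Lemma \ref{lm:size} then gives $\Gamma\le3\sqrt\delta\Lambda$ and $\nu\le3\Lambda^2/r$. Now apply Theorem \ref{th:main}.
\end{proof}

\section{Applications}\label{sec:app}

Consider the two-component mixture $Y=lb^\top+Z\in\mathbb R^{n\times p}$, with $n\ge2$. The labels $l\in\{-1,1\}^n$ and the center $b\in\mathbb R^p\setminus\{0\}$ are unknown. In \cite[Section 4]{CHZ} the noise variance depends only on the feature. Here we allow arbitrary $\sigma_{ij}^2$.

Since $\E ZZ^\top$ need not be a multiple of the identity, we delete the diagonal of the Gram matrix, as in \cite{FP}. Write $\Delta(M)$ for the off-diagonal part of $M$. Let $\hat u$ be a unit eigenvector for the largest eigenvalue of $\Delta(YY^\top)$, and put $\hat l=\operatorname{sgn}(\hat u)$. Let $\mathcal M(l,\hat l)$ be the fraction of wrong labels, minimized over a global sign.

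\begin{theorem}\label{th:cluster}
With $\Theta=\sigma_C^2+a+V+W$, we have
\[
\E\mathcal M(l,\hat l)\lesssim\Big(\frac\Theta{n\|b\|^2}\Big)^{1/2}.
\]
In particular, the clustering is consistent whenever $n\|b\|^2\gg\Theta$.
\end{theorem}

\begin{proof}
We have $\Delta(YY^\top)=\|b\|^2(ll^\top-I)+F$, where $F=\Delta\big(l(Zb)^\top+Zb\,l^\top+A\big)$. Since $\|\Delta(M)\|\le2\|M\|$ and $\E\|Zb\|^2\le\sigma_C^2\|b\|^2$, Theorem \ref{th:main} gives
\[
\E\|F\|\lesssim\sqrt n\,\sigma_C\|b\|+\Theta .
\]
The matrix $\|b\|^2(ll^\top-I)$ has top eigenvector $l/\sqrt n$ and spectral gap $n\|b\|^2$. The Davis--Kahan theorem, in the form of \cite{YWS}, gives
\[
\min_\pm\|\hat u\pm l/\sqrt n\|\le2^{3/2}\frac{\|F\|}{n\|b\|^2}.
\]
Each wrong label contributes at least $1/n$ to the square of the left side. Hence $\mathcal M\le\sqrt{\mathcal M}\lesssim\|F\|/(n\|b\|^2)$. Take expectations, and use $\sigma_C^2\le\Theta$ and $\mathcal M\le1$.
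\end{proof}

When $\sigma_{ij}=\sigma_j$, the condition becomes $\|b\|^2\gg\sigma_*^2+(\sum_j\sigma_j^4/n)^{1/2}$. This is the threshold shown in \cite{CHZ} to be minimax optimal.

\section{Additional Proofs}\label{sec:proofs}

\subsection{Proofs for the upper bound}\label{sec:proof-upper}

\begin{proof}[Proof of Lemma \ref{lm:compare}]
Write $v=v_S$, $w=w_S$ and $\omega=\omega_{S,U}$. Fix $q\ge1$.

\emph{Step 1: the Wick expansion.} With $i_{q+1}=i_1$,
\begin{equation}\label{eq:expand}
m_q(S,U)=\sum_{\substack{i_1,\dots,i_q\in S\\ \text{some }i_k\in U}}\ \sum_{j_1,\dots,j_q\in[p_2]}\E\prod_{k=1}^q\big(Z_{i_kj_k}Z_{i_{k+1}j_k}-\E Z_{i_kj_k}Z_{i_{k+1}j_k}\big).
\end{equation}
Put $X_{2k-1}=Z_{i_kj_k}$ and $X_{2k}=Z_{i_{k+1}j_k}$. Consider two pairings of the positions $[2q]$, read modulo $2q$:
\[
\mc_0=\{\{2k-1,2k\}:k\in[q]\},\qquad \mr_0=\{\{2k,2k+1\}:k\in[q]\}.
\]
Positions paired by $\mc_0$ share a column index, and positions paired by $\mr_0$ share a row index. Wick's formula and inclusion--exclusion give
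\begin{equation}\label{eq:wick}
\E\prod_{k=1}^q(X_{2k-1}X_{2k}-\E X_{2k-1}X_{2k})=\sum_{\pi:\ \pi\cap\mc_0=\emptyset}\ \prod_{\{\alpha,\beta\}\in\pi}\E X_\alpha X_\beta ,
\end{equation}
where $\pi$ runs over pairings of $[2q]$.

The union of two pairings is a disjoint union of alternating cycles, a common pair being a cycle of length two. Given three pairings $\pi,\mr,\mc$, define a bipartite multigraph $\cG(\pi,\mr,\mc)$ as follows. Its row vertices are the cycles of $\pi\cup\mr$, and its column vertices are the cycles of $\pi\cup\mc$. Each pair of $\pi$ is an edge joining the two cycles that contain it. The column leaves correspond to the pairs in $\pi\cap\mc$.

Write $\cG(\pi)=\cG(\pi,\mr_0,\mc_0)$. This graph is connected, because $\mr_0\cup\mc_0$ is a single cycle. The term of $\pi$ in \eqref{eq:wick} vanishes unless the row index is constant on each row vertex and the column index is constant on each column vertex. Hence
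\begin{equation}\label{eq:graphs}
m_q(S,U)=\sum_{\pi:\ \pi\cap\mc_0=\emptyset}\omega(\cG(\pi))\ge0 .
\end{equation}

We use two facts about trees. First, the pairings $\pi$ for which $\cG(\pi)$ is a tree correspond bijectively to rooted plane trees with $q$ edges. This is the usual contour walk bijection \cite[Section 2.1]{AGZ}: $\pi$ pairs the two traversals of each edge, and the root is the row vertex containing position $1$. The condition $\pi\cap\mc_0=\emptyset$ says that the tree lies in $\mathcal T_q$.

Second, if $\cG(\pi,\mr,\mc)$ is a tree, then $\mr\cup\mc$ is a single cycle. This is clear for one edge. Otherwise take a leaf, which by symmetry we may suppose to be a column leaf $\{\alpha,\beta\}\in\pi\cap\mc$. Delete the positions $\alpha,\beta$ and pair their two $\mr$-partners with each other. This removes the leaf from the tree and preserves the number of cycles of $\mr\cup\mc$, so the claim follows by induction.

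\emph{Step 2: reduction to a tree.} Fix $\pi$ with $\pi\cap\mc_0=\emptyset$. Choose a spanning tree of $\cG(\pi)$ by any fixed rule, and delete its column leaves. The resulting tree $T$ contains every row vertex and has no column leaf. Let $n$ be its number of edges; $n=0$ is allowed.

Call the column vertices outside $T$ \emph{loose}. Their degrees $d_1,d_2,\dots$ in $\cG(\pi)$ are at least two. Let $k$ be the number of edges outside $T$ whose column endpoint is in $T$. For any $d\ge2$ and $i_1,\dots,i_d\in S$, the Cauchy--Schwarz inequality gives
\[
\sum_j\sigma_{i_1j}^2\cdots\sigma_{i_dj}^2\le v^2w^{d-2}.
\]
Sum first over the labels of the loose vertices, and bound each of the $k$ other extra edges by $w$. Since $T$ contains all row vertices, the constraint involving $U$ is unchanged, and
\begin{equation}\label{eq:reduce}
\omega(\cG(\pi))\le\omega(T)\,w^k\prod_rv^2w^{d_r-2}.
\end{equation}

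\emph{Step 3: an injective encoding.} We \emph{detach} an edge $\{\alpha,\beta\}\in\pi$ by changing the current column pairing. If it contains $\{\alpha,\beta\}$, we do nothing. Otherwise we replace its pairs $\{\alpha,\alpha'\},\{\beta,\beta'\}$ by $\{\alpha,\beta\},\{\alpha',\beta'\}$. The edge then ends in a column leaf of its own. The other edges of its former column vertex remain on one cycle, in the same arrangement. In particular, the result of detaching several edges does not depend on their order.

Starting from $\mc_0$, detach all edges outside $T$, and call the result $\mc'$. The graph $\cG(\pi,\mr_0,\mc')$ is $T$ with $q-n$ column leaves attached. It is a tree, so $\mr_0\cup\mc'$ is a single cycle. There is therefore a unique permutation $\chi$ of $[2q]$ with
\[
\chi(1)=1,\qquad\chi(\mr_0)=\mr_0,\qquad\chi(\mc')=\mc_0 .
\]
We encode $\pi$ by the pair $(\chi(\pi),\chi(\mc_0))$. Because $\mr_0\cup\mc_0$ is a single alternating cycle, a permutation that fixes $1$ and preserves $\mr_0$ is determined by the image of $\mc_0$. So the code determines $\chi$, and hence $\pi$.

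\emph{Step 4: counting the codes.} The graph $\cG(\chi(\pi))$ is $T$ with $q-n$ column leaves attached. The pairing $\chi(\pi)$ is thus determined by two objects. One is the set $K=\chi(\pi)\cap\mc_0$, a subset of $\mc_0$ of size $q-n$. The other is the pairing obtained by deleting the positions covered by $K$ and renumbering the rest in order. It corresponds to an element of $\mathcal T_n$ whose graph is $T$.

The pairing $\chi(\mc_0)$ is obtained from $\mc_0$ by reattaching the edges of $K$. To specify it, we first split $K$ into $k$ edges that go to column vertices of $T$, and blocks of sizes $d_r\ge2$ that form the loose vertices. We insert the $k$ edges in increasing order. To insert one, we choose a pair of the current column pairing at a vertex of $T$, and one of two orientations. There are $n$ such pairs at first, and each insertion adds one. This gives $2^kn(n+1)\cdots(n+k-1)$ possibilities. In the same way, a block of $d$ edges can be arranged into one column vertex in $2^{d-1}(d-1)!$ ways.

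Combining this count with \eqref{eq:graphs} and \eqref{eq:reduce}, we get
\begin{equation}\label{eq:count}
m_q(S,U)\le\sum_{n+k+h=q}\frac{q!}{n!\,k!\,h!}\,\tau_n(S,U)\,(2w)^kn(n+1)\cdots(n+k-1)\,B_h .
\end{equation}
Here $B_0=1$, and $B_h$ is the sum over partitions of $[h]$ into blocks of sizes $d_r\ge2$ of
\[
\prod_r2^{d_r-1}(d_r-1)!\,v^2w^{d_r-2}.
\]
Inequality \eqref{eq:count} also holds for $q=0$. By the binomial series and the exponential formula,
\[
\sum_{k\ge0}n(n+1)\cdots(n+k-1)\frac{(2wt)^k}{k!}=(1-2wt)^{-n},
\]
\[
\sum_{h\ge0}B_h\frac{t^h}{h!}=\exp\Big(\sum_{d\ge2}\frac{2^{d-1}}dv^2w^{d-2}t^d\Big)\le\exp\Big(\frac{v^2t^2}{1-2wt}\Big).
\]
Multiplying \eqref{eq:count} by $t^q/q!$ and summing over $q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:trees}]
Fix $\lambda>\Lambda$ and a feasible $x$ in \eqref{eq:Lambda} with value at most $\lambda$.

\emph{Step 1: the growth rate.} Consider the trees in $\bigcup_n\mathcal T_n$ of height at most $2h$, with all their labelings by $[p_1]$ and $[p_2]$ in which the root has label $i$. Let $F_i^{(h)}$ be their total weight, where a tree with $n$ edges receives an extra factor $\lambda^{-n-1}$. Then $F_i^{(0)}=1/\lambda\le x_i$.

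The root has a sequence of column children, each of which has a nonempty sequence of row children. Hence
\[
F_i^{(h+1)}=\frac1\lambda\sum_{m\ge0}\Big(\frac1\lambda\sum_j\sigma_{ij}^2\sum_{r\ge1}y_j(F^{(h)})^r\Big)^m .
\]
If $F^{(h)}\le x$ coordinatewise, the expression in parentheses is at most $1-1/(\lambda x_i)$, and so $F_i^{(h+1)}\le x_i$. By induction $F^{(h)}\le x$ for all $h$. Therefore
\begin{equation}\label{eq:growth}
\tau_n([p_1],[p_1])\le K\lambda^n\quad\text{for all }n,\qquad K=\lambda\sum_ix_i .
\end{equation}

\emph{Step 2: a large lift.} To remove the factor $K$, we use the standard matrix approximation of the free model, as in \cite{HT,BBvH}. Let $Z^N$ have rows indexed by $[p_1]\times[N]$ and columns by $[p_2]\times[N]$. Its entries are independent centered Gaussians, with variance $\sigma_{ij}^2/N$ in block $(i,j)$. Let $A^N$ be its centered Gram matrix.

Passing to the lift multiplies the weight of a graph with $n$ edges and $m$ vertices by $N^{m-n}$. A connected graph has $m\le n+1$, with equality exactly for trees. So \eqref{eq:graphs} gives
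\begin{equation}\label{eq:lift}
\tau_n(S,U)=\lim_{N\to\infty}\frac1N\E\Big[\tr\big(A^N_{S\times[N]}\big)^n-\tr\big(A^N_{(S\setminus U)\times[N]}\big)^n\Big].
\end{equation}

The lift has parameters $v_*^2/N$ and $\sigma_*^2/N$ in place of $v_*^2$ and $\sigma_*^2$, and its full tree sums are at most $NK\lambda^n$. Apply Lemma \ref{lm:compare} to it with $t=\sqrt N$. For large $N$,
\[
\E e^{\sqrt N\|A^N\|}\le2KN\exp\Big(\frac{v_*^2+\sqrt N\lambda}{1-2\sigma_*^2/\sqrt N}\Big)\le K'Ne^{\sqrt N\lambda},
\]
where $K'$ does not depend on $N$. Thus $\bbP(\|A^N\|>\lambda+s)\le K'Ne^{-\sqrt Ns}$ for $s>0$. Integrating, and then letting $\lambda\downarrow\Lambda$, we obtain
\[
\limsup_{N\to\infty}\E\|A^N\|^n\le\Lambda^n .
\]

If $U=S$, the bracket in \eqref{eq:lift} is at most $N|S|\,\|A^N\|^n$. If $U=\{i\}$, it is at most $2N\|A^N\|^n$, by $N$ applications of Lemma \ref{lm:interlace}(ii). Both claims follow.
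\end{proof}

\subsection{Proofs for the lower bounds}\label{sec:proof-lower}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We have $\mu\ge\E A_{11}=0$. Gaussian integration by parts for resolvents is a standard tool; see for instance \cite{HT}. Here we apply it at a random spectral parameter, and to the reciprocals of the diagonal entries.

\emph{Step 1: the resolvent and its derivatives.} Fix $\eta>0$, let $Z_j$ be the $j$th column of $Z$, and define
\[
z=\lambda_{\max}(A)+\eta,\qquad Q=(zI-A)^{-1},\qquad P=QZ,\qquad h_j=1+Z_j^\top QZ_j .
\]
Let $u$ be a unit eigenvector of $A$ for $\lambda_{\max}(A)$. Then $\eta^{-1}uu^\top\preceq Q\preceq\eta^{-1}I$ and $Q\succ0$. Consequently, for every vector $\xi$ and every $\gamma\in[0,1/\eta]$,
\begin{equation}\label{eq:Q}
(u^\top\xi)^2\le\eta\,\xi^\top Q\xi,\qquad\|Q\xi\|^2\le\frac{\xi^\top Q\xi}\eta,\qquad\|(Q-\gamma I)Q\xi\|^2\le\frac{\xi^\top Q\xi}{\eta^3}.
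\end{equation}

Let $\partial_{ij}$ be the derivative in $Z_{ij}$, for $\sigma_{ij}>0$. The function $z$ is locally Lipschitz. At a point of differentiability it has the same gradient as $u^\top Au$ with $u$ held fixed, because this quadratic form touches $\lambda_{\max}(A)$ from below. So, almost everywhere,
\[
\partial_{ij}z=2u_i\,u^\top Z_j,\qquad\partial_{ij}Q=Q(e_iZ_j^\top+Z_je_i^\top)Q-(\partial_{ij}z)Q^2 .
\]
It follows that
\begin{align*}
\partial_{ij}P_{ij}&=Q_{ii}h_j+P_{ij}^2-(\partial_{ij}z)\,e_i^\top Q^2Z_j,\\
\partial_{ij}Q_{ii}&=2Q_{ii}P_{ij}-(\partial_{ij}z)(Q^2)_{ii},\\
\partial_{ij}h_j&=2h_jP_{ij}-(\partial_{ij}z)\,Z_j^\top Q^2Z_j .
\end{align*}
Put $\gamma_i=(Q^2)_{ii}/Q_{ii}$ and $\gamma_j'=Z_j^\top Q^2Z_j/h_j$, both of which lie in $[0,1/\eta]$. The quotient rule gives
\begin{align}
\partial_{ij}\frac{P_{ij}}{Q_{ii}}&=h_j-\frac{P_{ij}^2+2u_i(u^\top Z_j)\,e_i^\top(Q-\gamma_iI)QZ_j}{Q_{ii}},\label{eq:drow}\\
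\partial_{ij}\frac{P_{ij}}{h_j}&=Q_{ii}-\frac{P_{ij}^2+2u_i(u^\top Z_j)\,e_i^\top(Q-\gamma_j'I)QZ_j}{h_j}.\label{eq:dcol}
\end{align}
Since $h_j\ge1$ and $1/Q_{ii}\le2\|A\|+\eta$, both quotients are locally Lipschitz, and they and their derivatives grow at most polynomially. We may therefore apply $\E Z_{ij}f=\sigma_{ij}^2\E\partial_{ij}f$ to them.

\emph{Step 2: the row inequality.} Let $M_i=\sum_j\sigma_{ij}^2Z_jZ_j^\top\succeq0$. We claim that
\begin{equation}\label{eq:Mi}
\E\|M_i\|\le v_*^2+\sigma_*^2\mu .
\end{equation}
Indeed, $\E M_i$ is diagonal with entries $\sum_j\sigma_{ij}^2\sigma_{kj}^2\le v_*^2$. Let $A^{(j)}=Z_jZ_j^\top-\E Z_jZ_j^\top$, so that $M_i-\E M_i=\sum_j\sigma_{ij}^2A^{(j)}$. The function $c\mapsto\E\lambda_{\max}(\sum_jc_jA^{(j)})$ is convex on $[0,1]^{p_2}$, so it is maximized at a vertex of the cube. At each vertex it is at most $\mu$, by Jensen's inequality, since the $A^{(j)}$ are independent and centered. Taking $c_j=\sigma_{ij}^2/\sigma_*^2$ proves \eqref{eq:Mi}.

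The $(i,i)$ entry of the identity $Q(zI+\E ZZ^\top-ZZ^\top)=I$, divided by $Q_{ii}$, reads
\[
z+\sum_j\sigma_{ij}^2=\frac1{Q_{ii}}+\sum_jZ_{ij}\frac{P_{ij}}{Q_{ii}} .
\]
Multiply the last fraction in \eqref{eq:drow} by $\sigma_{ij}^2$ and sum over $j$. By \eqref{eq:Q} with $\xi=e_i$, the result is
\[
\frac{e_i^\top QM_iQe_i+2u_i\,u^\top M_i(Q-\gamma_iI)Qe_i}{Q_{ii}}\le\frac{3\|M_i\|}\eta .
\]
Now take expectations and integrate by parts. Using \eqref{eq:Mi} and $\E(1/Q_{ii})\ge1/\E Q_{ii}$, we obtain
\begin{equation}\label{eq:row}
\frac1{\E Q_{ii}}+\sum_j\sigma_{ij}^2(\E h_j-1)\le\mu+\eta+\frac{3(v_*^2+\sigma_*^2\mu)}\eta .
\end{equation}

\emph{Step 3: the column inequality.} By the definition of $h_j$,
\[
1-\frac1{h_j}=\sum_iZ_{ij}\frac{P_{ij}}{h_j}.
\]
Multiply the last fraction in \eqref{eq:dcol} by $\sigma_{ij}^2$ and sum over $i$. By the Cauchy--Schwarz inequality and \eqref{eq:Q} with $\xi=Z_j$, the result is at most
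\[
\frac{\sigma_*^2}{h_j}\Big(\|QZ_j\|^2+2|u^\top Z_j|\,\|(Q-\gamma_j'I)QZ_j\|\Big)\le\frac{3\sigma_*^2}\eta\Big(1-\frac1{h_j}\Big).
\]
Let $\zeta=1+3\sigma_*^2/\eta$. Integration by parts and Jensen's inequality give
\begin{equation}\label{eq:col}
\sum_i\sigma_{ij}^2\E Q_{ii}\le\zeta\,\E\Big(1-\frac1{h_j}\Big)\le\zeta\Big(1-\frac1{\E h_j}\Big).
\end{equation}

\emph{Step 4: a feasible point.} Take $x_i=\E Q_{ii}/\zeta$. By \eqref{eq:col}, $y_j(x)<1$ and $y_j(x)/(1-y_j(x))\le\E h_j-1$. Hence \eqref{eq:Lambda} and \eqref{eq:row} yield
\[
\Lambda\le\Big(1+\frac{3\sigma_*^2}\eta\Big)\Big(\mu+\eta+\frac{3(v_*^2+\sigma_*^2\mu)}\eta\Big).
\]
Let $s^2=v_*^2+2\sigma_*^2\mu$ and choose $\eta=\sqrt3\,s$. The right side is then at most $\mu+2\sqrt3\,s+6\sigma_*^2$. Since $\sigma_*^2\le v_*\le s$, this is at most $\mu+10s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:diag}]
We can write $A_{ii}=\sum_j\sigma_{ij}^2(g_{ij}^2-1)$. Let $N(\cdot)$ be either of the norms $\E\max_i|\cdot_i|$ and $(\E|\cdot_{i_0}|^q)^{1/q}$ on random vectors indexed by $i$, where $i_0$ is a fixed row.

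Conditioning on one entry of largest variance in each row, Jensen's inequality gives
\[
N\big((A_{ii})_i\big)\ge N\big((w_i(g_i^2-1))_i\big).
\]
Next, $(g_{ij}^2-g_{ij}'^2)/2$ has the same law as $g_{ij}|g_{ij}'|$. The triangle inequality, followed by Jensen's inequality in the variables $g_{ij}'$, gives
\[
N\big((A_{ii})_i\big)\ge N\Big(\Big(\sum_j\sigma_{ij}^2g_{ij}|g_{ij}'|\Big)_i\Big)\ge\sqrt{\frac2\pi}\,N\big((v_ig_i)_i\big).
\]
For the first norm, keep the $k$ rows with the largest $v_i$, or with the largest $w_i$, and use
\[
\E\max_{i\le k}|g_i|\gtrsim\sqrt{\log(k+1)},\qquad\E\max_{i\le k}|g_i^2-1|\gtrsim\log(k+1).
\]
Maximizing over $k$ gives $\E\max_i|A_{ii}|\gtrsim V+W$. For the second norm, use $(\E|g|^q)^{1/q}\gtrsim\sqrt q$ and $(\E|g^2-1|^q)^{1/q}\gtrsim q$.
\end{proof}

\end{document}
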